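\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ISname}{\textsc{Maximum Weight Independent Set}}
\newcommand{\EDname}{\textsc{Maximum Weight Efficient Dominating Set}}
\newcommand{\Solve}{\texttt{Solve}}

\title{Independence and Efficient Domination on $P_6$-free Graphs\\ by Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Pilipczuk, and van Leeuwen showed that \ISname{} can be solved in $n^{\Oh(\log^2 n)}$ time and polynomial space on graphs with no induced six-vertex path. We give a short, self-contained proof, which yields the bound $n^{\Oh(\log n)}$. The algorithm contracts a module if there is one, and otherwise branches on the vertex whose closed neighborhood meets the most edges. Its analysis rests on one fact, proved in half a page: in a prime $P_6$-free graph, some closed neighborhood meets a tenth of any prescribed set of edges. The same fact implies the second theorem of these authors, that \EDname{} is solvable in polynomial time on $P_6$-free graphs.
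\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices of a graph is \emph{independent} if it spans no edge. The \ISname{} problem asks for a heaviest such set in an $n$-vertex graph with non-negative integer vertex weights. Call a graph \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. For connected $H$, Alekseev~\cite{Alekseev} proved that the problem is NP-hard on $H$-free graphs except possibly when $H$ is a path or a subdivided claw. This drew attention to the $t$-vertex path $P_t$. Polynomial-time algorithms were found for $t=4$~\cite{CLS} and, much later, for $t=5$~\cite{LVV}. For $t=6$, Lokshtanov, Pilipczuk, and van Leeuwen~\cite[Theorem~1.1]{LPL} obtained $n^{\Oh(\log^2 n)}$ time and polynomial space, through a long study of minimal separators, potential maximal cliques, and balanced separators.

Their theorem has since been strengthened in two directions. Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk~\cite{GKPP} reached polynomial time for $t=6$, in a paper of more than fifty pages. Gartland and Lokshtanov~\cite{GL} reached $n^{\Oh(\log^3 n)}$ time for every fixed $t$. Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR} simplified the latter algorithm and improved it to $n^{\Oh(\log^2 n)}$. Theirs is the simplest earlier proof of the theorem of~\cite{LPL} that we know of. We give a simpler one, which also saves a logarithm in the exponent.

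\begin{theorem}\label{thm:main}
On $P_6$-free graphs, \ISname{} can be solved in $n^{\Oh(\log n)}$ time and polynomial space.
\end{theorem}

The second result of~\cite{LPL} concerns \emph{efficient dominating sets}, the vertex sets that meet every closed neighborhood exactly once. Given arbitrary integer vertex weights, \EDname{} asks for a heaviest such set, or for the answer that there is none. We recover this result too, with little extra work.

\begin{theorem}[\cite{BM,LPL}]\label{thm:effdom}
On $P_6$-free graphs, \EDname{} can be solved in polynomial time.
\end{theorem}

In both cases the contribution is the proof. The algorithm of~\cite{GKPP} for the first problem, and that of Brandst\"adt and Mosca~\cite{BM} for the second, have better time bounds than ours.

\paragraph{Methodology.}
Like the algorithms of~\cite{GL,LPL,PPR}, ours branches on a vertex $v$, recursing on $G-v$ and on $G-N[v]$. The difficulty is to find a quantity that drops substantially in the second branch. The earlier algorithms measure progress towards breaking the graph into small components. In~\cite{PPR}, one lists all induced paths and groups them by their pair of endpoints. A balanced separator, supplied by the path argument of Gy\'arf\'as~\cite{Gyarfas}, gives a vertex whose neighborhood meets many paths in many groups. The recursion is then cut into phases, each controlled by the sum of the logarithms of the group sizes.

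We measure progress by the number of edges. This is possible once all modules have been contracted, that is, once the graph is prime (see Section~\ref{sec:prelims}).

\begin{theorem}\label{thm:hit}
Let $G$ be a prime $P_6$-free graph and let $F\subseteq E(G)$ be nonempty. Then there is a vertex $v$ such that at least $|F|/10$ edges of $F$ have an endpoint in $N[v]$.
\end{theorem}

Thus the second branch loses a tenth of the edges, and one induction bounds the running time. No balanced separator, list of paths, or division into phases is needed. To prove Theorem~\ref{thm:hit}, we assign an induced path to every edge so that, of any two edges, one has an endpoint on or adjacent to the path of the other. The theorem then follows by averaging.

Several ingredients come from earlier work. Contracting modules is standard for both problems; see~\cite{LM} and~\cite{BMN}. Nikabadi and Rz\k{a}\.zewski~\cite{NR} combine it with quasipolynomial branching on graphs of bounded induced $P_4$-packing treewidth, and modular decomposition also appears in recent work on coloring $P_6$-free graphs~\cite{HZZ}. Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS} link each edge of an induced matching in a prime graph to a fixed vertex, and apply Ramsey's theorem to the links; our paths likewise share a fixed root. Finally, we take two ideas from~\cite{LPL}: obtaining a $P_6$ by joining two $P_3$'s, and playing a hitting theorem against the fact that a closed neighborhood contains only one vertex of an efficient dominating set.

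\paragraph{Outline of the paper.}
Section~\ref{sec:prelims} fixes terminology. Theorem~\ref{thm:hit} is proved in Section~\ref{sec:hit}, and Theorem~\ref{thm:main} in Section~\ref{sec:IS}. Section~\ref{sec:ED} derives Theorem~\ref{thm:effdom}. Section~\ref{sec:conclusion} gives a counterexample for $P_7$-free graphs and two questions. The proofs use no outside results.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. We identify edges, paths, and components with their vertex sets. For $A\subseteq V(G)$, the set $N[A]$ consists of $A$ and all vertices with a neighbor in $A$, and $N(A)=N[A]\setminus A$. We say that $A$ \emph{touches} $B$ if $N[A]\cap B\neq\emptyset$; this relation is symmetric. The edges of $G-N[v]$ are exactly the edges of $G$ that $v$ does not touch.

A vertex outside a set $M$ is \emph{mixed} on $M$ if it has both a neighbor and a non-neighbor in $M$. If there is no such vertex, then $M$ is a \emph{module}. A module $M$ is \emph{nontrivial} if $2\le |M|<|V(G)|$, and a graph without nontrivial modules is \emph{prime}. Starting from two vertices and adding mixed vertices for as long as possible produces the smallest module that contains both. By trying all pairs, we can find a nontrivial module in polynomial time whenever there is one.

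\section{Hitting Edges}\label{sec:hit}

This section proves Theorem~\ref{thm:hit}. Fix any vertex $r$. To every edge $e\in F$ we assign an induced path $Q_e$ starting at $r$. If $r$ touches $e$, then $Q_e$ consists of $r$ alone.

Otherwise, let $C_e$ be the component of $G-N[e]$ that contains $r$. As $C_e$ does not touch $e$, some component $K$ of $G-N[C_e]$ contains $e$. The set $K$ has at least two vertices and misses $r$. Since $G$ is prime, some vertex $x_e\notin K$ is mixed on $K$. Since $K$ is connected, it contains an edge $y_ez_e$ such that $x_e$ is adjacent to $y_e$ but not to $z_e$. We have $N(K)\subseteq N(C_e)$ by the choice of $K$, so
\begin{equation}\label{eq:tail}
x_e\in N(C_e)\qquad\text{and}\qquad y_e,z_e\notin N[C_e].
\end{equation}
Let $Q_e$ be a shortest path from $r$ to $x_e$ in $G[C_e\cup\{x_e\}]$, followed by $y_e$ and $z_e$. By~\eqref{eq:tail}, this path is induced.

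\begin{claim}\label{cl:pair}
For all $e,f\in F$, not necessarily distinct, $Q_e$ touches $f$ or $Q_f$ touches $e$.
\end{claim}

\begin{proof}
Suppose not. Both paths contain $r$, so $r$ touches neither edge, and both paths come from the second case of the construction. The path $Q_f$ contains $r$ and avoids $N[e]$, hence $Q_f\subseteq C_e$. By~\eqref{eq:tail}, the vertices $x_e,y_e,z_e$ are not on $Q_f$, and $y_e,z_e$ have no neighbors on $Q_f$. The same holds with $e$ and $f$ exchanged.

The graph $G[Q_e\cup Q_f]$ is connected through $r$. In this graph, a shortest path from $z_e$ to $z_f$ has to begin with $z_e,y_e,x_e$ and end with $x_f,y_f,z_f$. These six vertices are distinct, and a shortest path is induced. So $G$ contains an induced $P_6$, a contradiction.
\end{proof}

By Claim~\ref{cl:pair}, $Q_e$ touches $f$ for at least half of the pairs $(e,f)\in F\times F$. Hence some $Q_e$ touches at least $|F|/2$ edges of $F$. Being an induced path, $Q_e$ has at most five vertices, and one of them touches at least $|F|/10$ edges of $F$. This proves Theorem~\ref{thm:hit}.\qed

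\section{The Algorithm for \ISname}\label{sec:IS}

\subsection{Description of the algorithm}

Given a vertex-weighted $P_6$-free graph $G$, the procedure \Solve{} finds a heaviest independent set by applying the first rule that fits.
\begin{enumerate}
\item If $G$ has at most two vertices or has no edges, solve the problem directly.
\item If $G$ has a nontrivial module $M$, compute $I=\Solve(G[M])$. Delete all of $M$ except one vertex $u$, give $u$ the weight of $I$, and call \Solve{} on the resulting graph. Return its answer, with $u$ replaced by $I$ if $u$ occurs in it.
\item Otherwise, let $v$ be a vertex that touches the most edges. Return the heavier of the sets $\Solve(G-v)$ and $\{v\}\cup\Solve(G-N[v])$.
\end{enumerate}

\subsection{Analysis}

Rule~2 is correct because every nonempty subset of $M$ has the same neighbors outside $M$ as $u$ does, so a solution that uses $M$ may as well use $I$. Rule~3 is correct because a solution either omits $v$ or contains it. Every recursive call is made on a proper induced subgraph, which is again $P_6$-free.

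\begin{claim}\label{cl:leaves}
Let $p\ge1$ and $k\ge0$ be integers. If $G$ has at most $p+1$ vertices and fewer than $(10/9)^k$ edges, then the recursion tree of $\Solve(G)$ has at most $p^{k+1}$ leaves.
\end{claim}

\begin{proof}
We use induction on $p$. Rule~1 gives one leaf. If it does not apply, then $p\ge2$ and $k\ge1$.

In Rule~2, put $a=|M|-1$ and $b=|V(G)|-|M|$. The two graphs have $a+1$ and $b+1$ vertices, where $a,b\ge1$ and $a+b\le p$. This gives at most $a^{k+1}+b^{k+1}\le p^{k+1}$ leaves.

In Rule~3, both graphs have at most $p$ vertices. As $G$ is prime, Theorem~\ref{thm:hit} with $F=E(G)$ shows that $G-N[v]$ has fewer than $(10/9)^{k-1}$ edges. This gives at most $(p-1)^{k+1}+(p-1)^k\le p^{k+1}$ leaves.
\end{proof}

Taking $p=n$ and $k=\lceil 2\log_{10/9}n\rceil$, we see that the recursion tree has $n^{\Oh(\log n)}$ leaves. Its depth is at most $n$. The total weight never increases, so each call needs only polynomial time and space apart from its subcalls. This proves Theorem~\ref{thm:main}.\qed

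\section{The Algorithm for \EDname}\label{sec:ED}

We show that local search finds all efficient dominating sets of a prime $P_6$-free graph, and then reduce to the prime case.

\subsection{Listing the Solutions in a Prime Graph}

A \emph{packing} is a vertex set that meets every closed neighborhood at most once. Every subset of an efficient dominating set is a packing. In our setting the converse is almost true.

\begin{lemma}\label{lem:packing}
Let $D$ be an efficient dominating set and $S$ a packing in a prime $P_6$-free graph. Then $|S|\le|D|$ and $|S\setminus D|\le20$.
\end{lemma}

\begin{proof}
For $s\in S$, let $d(s)$ be the unique vertex of $N[s]\cap D$. The map $d$ is injective because $S$ is a packing. Hence $|S|\le|D|$, and the edges $s\,d(s)$ with $s\in S\setminus D$ form a matching $F$ of size $|S\setminus D|$. A closed neighborhood contains at most one vertex of $S$ and one of $D$, so no vertex touches more than two edges of $F$. Theorem~\ref{thm:hit} gives $|F|\le20$.
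\end{proof}

\begin{lemma}\label{lem:list}
All efficient dominating sets of a prime $P_6$-free graph can be listed in polynomial time.
\end{lemma}

\begin{proof}
Start with $S=\emptyset$. While there is a packing $S'$ with $|S'|=|S|+1$ and $|S\triangle S'|\le41$, replace $S$ by $S'$. There are at most $n$ replacements, and each search takes polynomial time.

Consider the final packing $S$ and any efficient dominating set $D$. If $|S|<|D|$, choose a set $S'$ of size $|S|+1$ with $S\cap D\subseteq S'\subseteq D$. It is a packing, and $|S\triangle S'|=2|S\setminus D|+1\le41$ by Lemma~\ref{lem:packing}, so the search would have continued. Therefore $|S|=|D|$ and $|S\triangle D|=2|S\setminus D|\le40$. It now suffices to test all sets that differ from $S$ in at most $40$ vertices.
\end{proof}

\subsection{Removing Modules}

We allow the weight $-\infty$, and call an efficient dominating set of finite weight a \emph{solution}. Components can be treated separately, so let $G$ be connected.

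Suppose that $M$ is a nontrivial module. Some vertex outside $M$ is adjacent to all of $M$, so a solution contains at most one vertex $d$ of $M$. If it contains one, then it avoids $N(M)$, and so $d$ must dominate all of $M$. We may therefore give weight $-\infty$ to every $d\in M$ with $M\not\subseteq N[d]$. Having done so, we keep a heaviest vertex $u$ of $M$ and delete the others.

The vertices of $M$ of finite weight all have the closed neighborhood $N[M]$. Hence, if $G$ has a solution, then some optimal solution avoids $M\setminus\{u\}$. Moreover, if $D$ has finite weight and avoids $M\setminus\{u\}$, then $N[z]\cap D=N[u]\cap D$ for every $z\in M$. Such a set $D$ is thus a solution before the deletion if and only if it is one afterwards.

The smaller graph is still connected and $P_6$-free. After fewer than $n$ such steps it is prime, and we return a heaviest solution in the list of Lemma~\ref{lem:list}, or report that there is none. This proves Theorem~\ref{thm:effdom}.\qed

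\section{Conclusions}\label{sec:conclusion}

Both algorithmic theorems of~\cite{LPL} follow from Theorem~\ref{thm:hit}, which is the only place where the absence of an induced $P_6$ is exploited.

Unlike the argument of~\cite{PPR}, that theorem does not extend to longer paths, whatever constant replaces $1/10$. Take $k\ge2$ disjoint paths $a_ib_ic_i$ and make $\{a_1,\ldots,a_k\}$ a clique. An induced path uses at most two vertices of the clique, so the graph is $P_7$-free. Any two of the $k$ paths together induce a $P_6$, which is prime, and it follows that the whole graph is prime. Yet every vertex touches only one of the $k$ edges $b_ic_i$.

Two questions remain. Is there another reduction, in place of contracting modules, that gives $n^{\Oh(\log n)}$ time on $P_t$-free graphs for every fixed $t$? And can Theorem~\ref{thm:hit} lead to a short proof of the polynomial bound of~\cite{GKPP}?

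\begin{thebibliography}{99}

\bibitem{Alekseev}
V.~E. Alekseev.
The effect of local constraints on the complexity of determination of the graph independence number.
\emph{Combinatorial-Algebraic Methods in Applied Mathematics}, pages 3--13, 1982. In Russian.

\bibitem{BMN}
A.~Brandst\"adt, M.~Milani\v{c}, and R.~Nevries.
New polynomial cases of the weighted efficient domination problem.
In \emph{MFCS 2013}, LNCS 8087, pages 195--206.

\bibitem{BM}
A.~Brandst\"adt and R.~Mosca.
Weighted efficient domination for $P_6$-free graphs in polynomial time.
arXiv:1508.07733, 2015.

\bibitem{CKOS}
M.~Chudnovsky, R.~Kim, S.~Oum, and P.~Seymour.
Unavoidable induced subgraphs in large graphs with no homogeneous sets.
arXiv:1504.05322, 2015.

\bibitem{CLS}
D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham.
Complement reducible graphs.
\emph{Discrete Applied Mathematics}, 3(3):163--174, 1981.

\bibitem{GL}
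P.~Gartland and D.~Lokshtanov.
Independent set on $P_k$-free graphs in quasi-polynomial time.
In \emph{FOCS 2020}. arXiv:2005.00690.

\bibitem{GKPP}
A.~Grzesik, T.~Klimo\v{s}ov\'a, M.~Pilipczuk, and M.~Pilipczuk.
Polynomial-time algorithm for maximum weight independent set on $P_6$-free graphs.
\emph{ACM Transactions on Algorithms}, 18(1):4:1--4:57, 2022.

\bibitem{Gyarfas}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Applicationes Mathematicae}, 19:413--441, 1987.

\bibitem{HZZ}
S.~Huang, Y.~Zhou, and Y.~Zhou.
A quasi-polynomial $\chi$-bound for $P_6$-free graphs.
arXiv:2610.33407, 2026.

\bibitem{LPL}
D.~Lokshtanov, M.~Pilipczuk, and E.~J. van Leeuwen.
Independence and efficient domination on $P_6$-free graphs.
arXiv:1507.02163, 2015.

\bibitem{LVV}
D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger.
Independent set in $P_5$-free graphs in polynomial time.
In \emph{SODA 2014}, pages 570--581.

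\bibitem{LM}
V.~V. Lozin and M.~Milani\v{c}.
A polynomial algorithm to find an independent set of maximum weight in a fork-free graph.
\emph{Journal of Discrete Algorithms}, 6(4):595--604, 2008.

\bibitem{NR}
A.~Nikabadi and P.~Rz\k{a}\.zewski.
Induced packing treewidth.
arXiv:2607.07595, 2026.

\bibitem{PPR}
M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Quasi-polynomial-time algorithm for independent set in $P_t$-free graphs via shrinking the space of induced paths.
In \emph{SOSA 2021}, pages 204--209. arXiv:2009.13494.

\end{thebibliography}

\end{document}
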